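\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}

\title[Wave equation with increasing damping]{A short proof of the critical exponent
for semilinear wave equations with spatially increasing damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study small solutions of the semilinear wave equation
\begin{align*}
  u_{tt}-\Delta u+a_0(1+|x|^2)^{-\alpha/2}(1+t)^{-\beta}u_t=|u|^p,
  \qquad (t,x)\in(0,\infty)\times\R^N,
\end{align*}
with $a_0>0$, $\alpha<0$ and $-1<\beta\le1$.
Nishihara, Sobajima and Wakasugi proved global existence for
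$p>1+\frac{2}{N-\alpha}$ (with $a_0$ large if $\beta=1$), and blow-up with a
lifespan bound for $p\le1+\frac{2}{N-\alpha}$ when $\beta\in\{0,1\}$.
We give a short proof of all these results.
Global existence follows, for every $\beta$ at once, from one nonincreasing
functional built on an explicit self-similar weight. It needs neither a
correction of the weight nor a weighted interpolation inequality.
For the blow-up, we choose a cut-off for which the tested nonlinear term itself
satisfies an ordinary differential inequality.
\end{abstract}

\maketitle

\section{Introduction}
\footnotetext{2020 Mathematics Subject Classification. 35L71; 35L15, 35A01, 35B44}

This paper is concerned with the initial value problem
\begin{align}\label{dw}
  \left\{\begin{array}{ll}
  u_{tt}-\Delta u+c(t,x)u_t=|u|^p,&(t,x)\in(0,\infty)\times\R^N,\\
  (u,u_t)(0,x)=\varepsilon(u_0,u_1)(x),&x\in\R^N,
  \end{array}\right.
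\end{align}
for a real-valued function $u$, where $N\ge1$ and $\varepsilon>0$.
With $\langle x\rangle=\sqrt{1+|x|^2}$, the damping coefficient is
\begin{align}\label{damping}
  c(t,x)=a(x)(1+t)^{-\beta},\quad a(x)=a_0\langle x\rangle^{-\alpha},
  \quad a_0>0,\ \ \alpha<0,\ \ -1<\beta\le1.
\end{align}
The data and the exponent are subject to
\begin{gather}
  \label{ini}
  (u_0,u_1)\in H^1(\R^N)\times L^2(\R^N),\qquad
  \operatorname{supp}(u_0,u_1)\subset\{|x|\le R_0\},\\
  \label{p}
  1<p<\infty\ \ (N=1,2),\qquad 1<p\le\frac{N}{N-2}\ \ (N\ge3).
\end{gather}
Conditions \eqref{damping}--\eqref{p} are in force throughout.
Our purpose is to give a short, self-contained proof of the theorems of Nishihara,
Sobajima and Wakasugi \cite{NSW}, which identify
\begin{align*}
  p_c=1+\frac{2}{N-\alpha}
\end{align*}
as the threshold between global existence and blow-up for small data.

For the linear equation, a sufficiently strong damping makes solutions decay like
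those of the parabolic equation $c\,v_t=\Delta v$.
See Matsumura \cite{Ma76} for constant damping, Wirth \cite{Wi07} for time-dependent
damping, and Todorova and Yordanov \cite{ToYo09} for space-dependent damping.
Coefficients that grow at infinity were treated by Sobajima and Wakasugi \cite{SoWa18}.

For the semilinear equation with $\alpha=\beta=0$, Todorova and Yordanov \cite{ToYo01}
and Zhang \cite{Zh01} showed that the threshold is the Fujita exponent $1+\frac2N$.
Lin, Nishihara and Zhai \cite{LiNiZh12} found the same value for $\alpha=0$, $|\beta|<1$.
Ikehata, Todorova and Yordanov \cite{IkToYo09} obtained $1+\frac{2}{N-\alpha}$ for
$0\le\alpha<1$, $\beta=0$, and Wakasugi \cite{Wa12} proved global existence above this
value for $\alpha,\beta\ge0$, $\alpha+\beta<1$.
The case $\alpha<0$ is due to \cite{NSW}.
Later work has developed polynomial weights for slowly decaying data
\cite{SoWa19,Wa24} and for scale-critical damping \cite{So23}, but we know of no other
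proof of the theorems of \cite{NSW}.

We first record the standard local theory. Its proof is recalled in Appendix \ref{app}.

\begin{proposition}[Local solutions]\label{prop_lwp}
Problem \eqref{dw} has a unique maximal solution
\begin{align*}
  u\in C([0,T(\varepsilon));H^1(\R^N))\cap C^1([0,T(\varepsilon));L^2(\R^N)),
\end{align*}
and $u(t,\cdot)$ is supported in $\{|x|\le R_0+t\}$.
If $T(\varepsilon)<\infty$, then $\|(u,u_t)(t)\|_{H^1\times L^2}$ is unbounded on
$[0,T(\varepsilon))$.
For each fixed $t_1\ge0$ there is $C>0$ such that $T(\varepsilon)>t_1$ and
$\|(u,u_t)(t_1)\|_{H^1\times L^2}\le C\varepsilon$ for all sufficiently small $\varepsilon$.
\end{proposition}

The next three statements are Theorems 1.2--1.4 of \cite{NSW}.

\begin{theorem}[Global existence for $-1<\beta<1$]\label{thm_gwp}
Let $-1<\beta<1$ and $p>p_c$. There is $\varepsilon_0>0$, depending on
$N,p,a_0,\alpha,\beta,u_0,u_1,R_0$, such that $T(\varepsilon)=\infty$ for
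$0<\varepsilon\le\varepsilon_0$.
\end{theorem}

\begin{theorem}[Global existence for $\beta=1$]\label{thm_gwp_b1}
Let $\beta=1$ and $p>p_c$. There is $a_*=a_*(N,\alpha,p)>0$ such that the conclusion of
Theorem \ref{thm_gwp} holds whenever $a_0\ge a_*$.
\end{theorem}

\begin{theorem}[Blow-up and lifespan]\label{thm_bu}
Let $\beta\in\{0,1\}$ and $1<p\le p_c$, and suppose that
\begin{align*}
  J:=\int_{\R^N}\bigl(u_1+(a(x)-\beta)u_0\bigr)\,dx>0.
\end{align*}
There is $C>0$, depending on $N,p,a_0,\alpha,u_0,u_1,R_0$, such that for $0<\varepsilon\le1$
\begin{align}\label{upp_ls}
  T(\varepsilon)\le
  \begin{cases}
  C\varepsilon^{-\frac{2-\alpha}{2(1+\beta)}
      \left(\frac1{p-1}-\frac{N-\alpha}{2}\right)^{-1}}&(p<p_c),\\
  \exp\bigl(C\varepsilon^{-(p-1)}\bigr)&(p=p_c).
  \end{cases}
\end{align}
\end{theorem}

Let us describe the proofs and their relation to earlier work.
Theorems \ref{thm_gwp} and \ref{thm_gwp_b1} are proved together in Section \ref{sec_ge}.
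As in \cite{ToYo01,IkTa05,Ni10,Wa12,NSW}, we use a weight $e^{2\psi}$ and the multipliers
$u$ and $u_t$. That method asks for pointwise lower bounds on both $-\psi_t$ and
$\Delta\psi$, and the usual weight violates the second one when $\alpha<0$.
In \cite{NSW} the weight is therefore corrected by a Newton potential, following
\cite{SoWa17}. The nonlinearity is then estimated through the Gagliardo--Nirenberg and
Caffarelli--Kohn--Nirenberg inequalities, and the case $\beta\ne0$ is outlined separately.

The observation behind our proof is that the pointwise bound on $\Delta\psi$ is not needed.
We take the exact self-similar weight that belongs to the homogeneous coefficient
$a_0|x|^{-\alpha}$. The dissipation is then the quadratic form $Q$ of a rescaled anharmonic
oscillator, and $Q$ controls the rescaled $H^1$ norm. This one fact does two jobs.
It shows that the difference between $\langle x\rangle^{-\alpha}$ and $|x|^{-\alpha}$ is
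negligible at large times, which makes the correction unnecessary.
It also lets $Q$ absorb the nonlinearity by the ordinary Sobolev embedding, so that we
obtain a nonincreasing functional and have no time integrals to estimate.
The tools used for this are classical. Self-similar variables with Gaussian weights come
from Escobedo and Kavian \cite{EsKa87}, and were used for damped waves by Gallay and Raugel
\cite{GaRa98}. For Hardy inequalities proved with a vector field, see Mitidieri \cite{Mi00}.
Absorbing a small source into the energy is the potential well idea, as in Nakao and Ono
\cite{NaOn93}. A combined energy and the scaling exponent $\frac4{p-1}-N+2$ also appear in
\cite{So23}, and a similar rescaled lower bound is used for linear resolvent estimates in
\cite{AGRS}.

Theorem \ref{thm_bu} is proved in Section \ref{sec_bu} by the test function method
\cite{Zh01}. The divergence form of the equation is taken from \cite{NSW}, and the idea of a
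differential inequality in the scale $R$ is due to Ikeda and Sobajima \cite{IkSo19}.
Both papers use a second, truncated cut-off and an auxiliary integral over all scales.
We avoid these by choosing one cut-off $\eta$ with $|\eta''|\le C|\eta'|^{1/p}$.

\medskip\noindent
{\bf Notation.} In Sections \ref{sec_ge} and \ref{sec_bu} we write $t$ in place of $1+t$.
Thus the data are given at $t=1$, the damping is $c=a(x)t^{-\beta}$, and $u$ is defined for
$1\le t<T:=1+T(\varepsilon)$. Integrals in $x$ are taken over $\R^N$, and $\|\cdot\|_q$ is the
norm of $L^q(\R^N)$. Constants $C$ are independent of $t$, $R$ and $\varepsilon$.

\section{Global existence above the critical exponent}\label{sec_ge}

In this section $p>p_c$, and $\beta\in(-1,1]$ is arbitrary.

\subsection{The weight function and its quadratic form}

\begin{definition}
We set
\begin{align*}
  \gamma=\frac{1+\beta}{2-\alpha},\qquad \lambda=(N-\alpha)\gamma,\qquad
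  \psi(t,x)=\frac{a_0\gamma}{2(2-\alpha)}\,\frac{|x|^{2-\alpha}}{t^{1+\beta}}.
\end{align*}
For $t\ge1$ and a compactly supported $u\in H^1(\R^N)$, we write
\begin{align*}
  w=e^{\psi}u,\qquad Q=\int\bigl(|\nabla w|^2+|\nabla\psi|^2w^2\bigr)\,dx.
\end{align*}
\end{definition}

Put $c_0=a_0|x|^{-\alpha}t^{-\beta}$. Since $\alpha<0$, we have $\psi\in C^2$ and $c_0\le c$.
Differentiation gives $\nabla\psi=\frac{\gamma c_0}{2t}x$ and
$-\psi_t=\frac{1+\beta}{t}\psi=\frac{\gamma^2c_0}{2t^2}|x|^2$. Hence
\begin{align}\label{psi}
  \Delta\psi=\frac{\lambda}{2t}c_0,\qquad -c\,\psi_t\ge-c_0\psi_t=2|\nabla\psi|^2.
\end{align}

\begin{lemma}\label{lem_Q}
The following estimates hold, with $C$ and $t_0$ independent of $u$.
\begin{itemize}
\item[(i)] $Q\le\int e^{2\psi}|\nabla u|^2\,dx\le2Q$.
\item[(ii)] $\|w\|_q^2\le Ct^{\gamma(2-N+2N/q)}Q$ for $q=2$ and $q=p+1$.
\item[(iii)] For each $\delta>0$ there is $t_0\ge1$ such that
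$\frac{\lambda}{2t}\int cw^2\,dx\le(1+\delta)Q$ for $t\ge t_0$.
\end{itemize}
\end{lemma}

\begin{proof}
For a $C^1$ vector field $V$, integration by parts gives
\begin{align}\label{square}
  0\le\int|\nabla w\pm Vw|^2\,dx
  =\int\bigl(|\nabla w|^2+|V|^2w^2\mp(\nabla\cdot V)w^2\bigr)\,dx.
\end{align}
Take $V=\nabla\psi$. The upper sign yields
\begin{align}\label{hardy}
  0\le\frac{\lambda}{2t}\int c_0w^2\,dx=\int(\Delta\psi)w^2\,dx\le Q.
\end{align}
The lower sign yields $\int e^{2\psi}|\nabla u|^2\,dx=Q+\int(\Delta\psi)w^2\,dx$, and (i) follows.

Since $\psi(t,x)=\psi(1,t^{-\gamma}x)$, the substitution $x=t^\gamma y$ reduces (ii) to $t=1$.
In that case $|\nabla\psi|^2$ is a positive multiple of $|x|^{2-2\alpha}$.
By \eqref{square} with $V=x/2$ and the inequality $|x|^2\le1+|x|^{2-2\alpha}$,
\begin{align*}
  \frac N2\|w\|_2^2\le\|\nabla w\|_2^2+\frac14\int|x|^2w^2\,dx\le\frac14\|w\|_2^2+CQ.
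\end{align*}
Thus $\|w\|_{H^1}^2\le CQ$, and (ii) follows from the Sobolev embedding and \eqref{p}.

Finally, $c\le(1+\frac\delta2)c_0+C_\delta t^{-\beta}$. By \eqref{hardy} and (ii) with $q=2$,
\begin{align*}
  \frac{\lambda}{2t}\int cw^2\,dx\le\Bigl(1+\frac\delta2+C_\delta t^{2\gamma-1-\beta}\Bigr)Q.
\end{align*}
This proves (iii), because $2\gamma-1-\beta=\alpha\gamma<0$.
\end{proof}

\subsection{The weighted energy}

The assumption $p>p_c$ says exactly that $\frac4{p-1}-N+\alpha<N-\alpha$.
We can therefore fix $\ell$ and $m$ with
\begin{align}\label{ell}
  \max\Bigl\{0,\ \gamma\Bigl(\frac4{p-1}-N+\alpha\Bigr)\Bigr\}<\ell<\lambda,
  \qquad m=\ell+\beta.
\end{align}
Since $\ell<\lambda$, we can next fix $\delta>0$ so small that
\begin{align}\label{delta}
  (4+|m|)\delta+(1+\delta)\frac{\ell+|m|\delta}{\lambda}\le1.
\end{align}
These choices depend only on $N,\alpha,\beta,p$.
Lastly we fix $t_0\ge1$ such that Lemma \ref{lem_Q} (iii) holds and
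\begin{align}\label{large}
  \delta^2tc\ge2\qquad\text{for all }t\ge t_0,\ x\in\R^N.
\end{align}
As $tc\ge a_0t^{1-\beta}$, this is always possible if $\beta<1$. If $\beta=1$, it is possible
for $a_0\ge a_*:=2\delta^{-2}$. This is the only difference between the proofs of Theorems
\ref{thm_gwp} and \ref{thm_gwp_b1}.

Let $u$ be the solution from Proposition \ref{prop_lwp}. For $t_0\le t<T$ we define
\begin{align*}
  z=u+\delta tu_t,\qquad
  D=\frac{\delta t}{2}\bigl(u_t^2+|\nabla u|^2\bigr)+uu_t+\frac c2u^2,\qquad
  E(t)=t^m\int e^{2\psi}D\,dx.
\end{align*}
By \eqref{large} we have
$|uu_t|\le\frac{\delta t}4u_t^2+\frac1{\delta t}u^2\le\frac{\delta t}4u_t^2+\frac\delta2cu^2$.
Consequently
\begin{gather}
  \label{D_low}
  D\ge\frac{\delta t}4u_t^2+\frac{\delta t}2|\nabla u|^2+\frac{1-\delta}2cu^2,\\
  \label{D_up}
  \Bigl|D-\frac c2u^2\Bigr|\le\delta\Bigl(tu_t^2+\frac t2|\nabla u|^2+\frac c2u^2\Bigr).
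\end{gather}

\begin{proposition}\label{prop_ap}
There is $E_*>0$, independent of the data, with the following property.
If $T>t_0$ and $E(t_0)\le E_*/4$, then $E(t)\le3E(t_0)$ for all $t\in[t_0,T)$.
\end{proposition}

This proposition implies Theorems \ref{thm_gwp} and \ref{thm_gwp_b1}.
Indeed, for small $\varepsilon$, Proposition \ref{prop_lwp} gives $T>t_0$ and
$E(t_0)\le C\varepsilon^2\le E_*/4$, because $\psi$ and $c$ are bounded on the support of the
solution at time $t_0$. Hence $E$ is bounded on $[t_0,T)$.
By \eqref{D_low}, $\|(u,u_t)(t)\|_{H^1\times L^2}$ is then bounded on bounded time intervals,
and so $T=\infty$.

The proof of Proposition \ref{prop_ap} rests on one differential inequality.

\begin{lemma}\label{lem_en}
For $t_0\le t<T$ we have
\begin{align*}
  t^{-m}E'\le-\delta Q+\int e^{2\psi}z|u|^p\,dx.
\end{align*}
\end{lemma}

\begin{proof}
The equation multiplied by $z$ reads
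\begin{align*}
  D_t=\nabla\cdot(z\nabla u)-\Bigl(1-\frac\delta2\Bigr)|\nabla u|^2
  -\Bigl(\delta tc-1-\frac\delta2\Bigr)u_t^2-\frac{\beta c}{2t}u^2+z|u|^p.
\end{align*}
Integrating against $e^{2\psi}$ (see Appendix \ref{app} for the regularization), we get
\begin{align}\label{identity}
  t^{-m}E'=\int e^{2\psi}\Bigl\{&\,2\psi_tD-2z\nabla\psi\cdot\nabla u
  -\Bigl(1-\frac\delta2\Bigr)|\nabla u|^2-\Bigl(\delta tc-1-\frac\delta2\Bigr)u_t^2\\
  \notag
  &+\frac mtD-\frac{\beta c}{2t}u^2+z|u|^p\Bigr\}\,dx.
\end{align}
By \eqref{psi}, \eqref{D_low} and the Cauchy inequality,
\begin{align*}
  2\psi_tD&\le-2(1-\delta)|\nabla\psi|^2u^2-\frac{2\delta t}{c}|\nabla\psi|^2|\nabla u|^2,\\
  -2z\nabla\psi\cdot\nabla u&\le-2u\nabla\psi\cdot\nabla u+\frac{\delta tc}{2}u_t^2
    +\frac{2\delta t}{c}|\nabla\psi|^2|\nabla u|^2,
\end{align*}
and the last terms cancel. Moreover,
\begin{align*}
  \int e^{2\psi}\bigl(|\nabla u|^2+2u\nabla\psi\cdot\nabla u+2|\nabla\psi|^2u^2\bigr)\,dx=Q.
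\end{align*}
Put $K=\int e^{2\psi}u_t^2\,dx$. By \eqref{large} and Lemma \ref{lem_Q} (i), the four terms in the
first line of \eqref{identity} contribute at most
\begin{align*}
  -Q+\int e^{2\psi}\Bigl(2\delta|\nabla\psi|^2u^2+\frac\delta2|\nabla u|^2\Bigr)dx
  -\Bigl(\frac1\delta-2\Bigr)K
  \le-(1-3\delta)Q-\Bigl(\frac1\delta-2\Bigr)K.
\end{align*}
By \eqref{D_up}, $m-\beta=\ell$ and Lemma \ref{lem_Q} (i), (iii), the next two terms contribute at most
\begin{align*}
  |m|\delta(K+Q)+\frac{\ell+|m|\delta}{2t}\int cw^2\,dx
  \le|m|\delta(K+Q)+(1+\delta)\frac{\ell+|m|\delta}{\lambda}Q.
\end{align*}
Add the two bounds. By \eqref{delta}, the coefficient of $Q$ is at most $-\delta$.
The coefficient of $K$ is negative, since \eqref{delta} also gives $1/\delta\ge4+|m|$.
\end{proof}

\subsection{The nonlinear term and proof of Proposition \ref{prop_ap}}

Let $F(u)=\frac{1}{p+1}|u|^pu$, so that $z|u|^p=(p+1)F(u)+\delta t\,\partial_tF(u)$. We define
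\begin{align*}
  H(t)=E(t)-\delta t^{m+1}\int e^{2\psi}F(u)\,dx.
\end{align*}
Lemma \ref{lem_en} and $-t\psi_t=(1+\beta)\psi$ give
\begin{align*}
  t^{-m}H'\le-\delta Q+\int e^{2\psi}\bigl(p+1-\delta(m+1)+2\delta(1+\beta)\psi\bigr)F(u)\,dx.
\end{align*}
Since $\psi\ge0$ and $p>1$, we have $(1+\psi)e^{2\psi}\le Ce^{(p+1)\psi}$. Therefore
\begin{align}\label{H}
  t^{-m}H'\le-\delta Q+C\|w\|_{p+1}^{p+1},\qquad |H-E|\le Ct^{m+1}\|w\|_{p+1}^{p+1}.
\end{align}
Now $t^{m+1}Q\le2E/\delta$ by \eqref{D_low} and Lemma \ref{lem_Q} (i), while \eqref{ell} implies
$\gamma\bigl(2-N+\frac4{p-1}\bigr)<m+1$. Hence Lemma \ref{lem_Q} (ii) yields
\begin{align}\label{nl}
  \|w\|_{p+1}^{p+1}\le CQ\Bigl(t^{\gamma\left(2-N+\frac4{p-1}\right)}Q\Bigr)^{\frac{p-1}2}
  \le CQE^{\frac{p-1}2}.
\end{align}
Inserting \eqref{nl} into \eqref{H}, we find $E_*>0$ such that
\begin{align*}
  H'(t)\le0\quad\text{and}\quad|H(t)-E(t)|\le\tfrac12E(t)\qquad\text{whenever }E(t)\le E_*.
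\end{align*}
Suppose that $E(t_0)\le E_*/4$. As long as $E\le E_*$ on $[t_0,t]$, we have
\begin{align*}
  E(t)\le2H(t)\le2H(t_0)\le3E(t_0)\le\tfrac34E_*.
\end{align*}
By continuity this holds for all $t\in[t_0,T)$, which proves Proposition \ref{prop_ap}.
\qed

\begin{remark}
By \eqref{D_low}, the global solution satisfies
\begin{align*}
  t^{\ell+\beta+1}\int e^{2\psi}\bigl(u_t^2+|\nabla u|^2\bigr)\,dx
  +t^{\ell}\int e^{2\psi}a(x)u^2\,dx\le C\varepsilon^2\qquad(t\ge t_0).
\end{align*}
Here $\ell$ may be taken arbitrarily close to $\frac{(N-\alpha)(1+\beta)}{2-\alpha}$, provided that
$\varepsilon_0$ and $a_*$ are allowed to depend on $\ell$.
\end{remark}

\section{Blow-up and lifespan at and below the critical exponent}\label{sec_bu}

We prove Theorem \ref{thm_bu} for $\beta=0$ and $\beta=1$ together.
Let $p'=\frac{p}{p-1}$. Choose $0\le\zeta\in C_0^\infty((\frac12,1))$ with $\int\zeta^{p'}\,ds=1$, and set
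\begin{align*}
  \eta(s)=\int_s^\infty\zeta(r)^{p'}\,dr.
\end{align*}
Then $\eta\in C^2$ is nonincreasing, $\eta=1$ for $s\le\frac12$, and $\eta=0$ for $s\ge1$.
Since $|\eta'|=\zeta^{p'}$, $|\eta''|=p'\zeta^{p'-1}|\zeta'|$ and $p'-1=p'/p$, we have
\begin{align}\label{eta}
  |\eta'|+|\eta''|\le C|\eta'|^{1/p}.
\end{align}
Put $R_1=2(1+R_0^{2-\alpha})$. We may assume that $T^{1+\beta}>R_1$, since otherwise
\eqref{upp_ls} is trivial. For $R_1\le R<T^{1+\beta}$ define
\begin{align*}
  \rho=|x|^{2-\alpha}+t^{1+\beta},\qquad \phi=\eta(\rho/R),\qquad
  I(R)=\iint t^\beta|u|^p\phi\,dxdt,
\end{align*}
where double integrals are taken over $[1,T)\times\R^N$. The function $\phi$ has compact support in
this set, and $\phi=1$, $\phi_t=0$ for $t=1$, $|x|\le R_0$.
Because $\rho\ge R/2$ wherever $\eta'(\rho/R)\ne0$, differentiation under the integral sign gives
\begin{align}\label{Iprime}
  \iint t^\beta|u|^p|\eta'(\rho/R)|\,dxdt\le2RI'(R).
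\end{align}

For $\beta\in\{0,1\}$, the equation can be written as
\begin{align*}
  (t^\beta u)_{tt}-\Delta(t^\beta u)+(a-2\beta)u_t=t^\beta|u|^p.
\end{align*}
Testing it with $\phi$, we obtain
\begin{align}\label{test}
  \varepsilon J+I(R)=\iint u\,\bigl(t^\beta\phi_{tt}-t^\beta\Delta\phi-(a-2\beta)\phi_t\bigr)\,dxdt.
\end{align}
On the support of $\phi$ we have $t^{2\beta}\le R$ and $|x|^{2-\alpha}\le R$.
The chain rule and \eqref{eta} therefore give
\begin{align*}
  t^\beta|\phi_{tt}|+t^\beta|\Delta\phi|+|(a-2\beta)\phi_t|
  &\le Ct^\beta\langle x\rangle^{-\alpha}R^{-1}\bigl(|\eta'|+|\eta''|\bigr)(\rho/R)\\
  &\le Ct^\beta R^{-\frac2{2-\alpha}}|\eta'(\rho/R)|^{1/p}.
\end{align*}
Also $\iint_{\rho\le R}t^\beta\,dxdt\le CR^{1+\frac N{2-\alpha}}$.
Applying the H\"older inequality in \eqref{test} and using \eqref{Iprime}, we arrive at
\begin{align*}
  \bigl(\varepsilon J+I(R)\bigr)^p\le CR^{1-\kappa}I'(R),\qquad
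  \kappa:=\frac{2-(p-1)(N-\alpha)}{2-\alpha}\ge0.
\end{align*}
Since $J>0$ and $I\ge0$, separation of variables yields
\begin{align*}
  \int_{R_1}^{T^{1+\beta}}R^{\kappa-1}\,dR
  \le C\int_0^\infty\frac{dy}{(\varepsilon J+y)^p}\le C\varepsilon^{-(p-1)}.
\end{align*}
If $p=p_c$, then $\kappa=0$, and we get $\log T\le C\varepsilon^{-(p-1)}$ for $\varepsilon\le1$.
If $p<p_c$, then $\kappa>0$, and we get $T^{(1+\beta)\kappa}\le C\varepsilon^{-(p-1)}$.
As $\frac{\kappa}{p-1}=\frac2{2-\alpha}\bigl(\frac1{p-1}-\frac{N-\alpha}2\bigr)$, these are the two
bounds in \eqref{upp_ls}.
\qed

\appendix
\section{Local solutions and regularization}\label{app}

We recall the usual proof of Proposition \ref{prop_lwp}, in the original time variable
(compare \cite[Proposition 2.1]{IkTa05}).
Write the equation as $u_{tt}-\Delta u=h$ with $h=|u|^p-cu_t$, and fix $t_1>0$.
The coefficient $c$ is bounded on $\{0\le t\le t_1,\ |x|\le R_0+t\}$, and $H^1\subset L^{2p}$ by \eqref{p}.
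Hence, on functions supported in this set, the map $(u,u_t)\mapsto h$ is Lipschitz from bounded
subsets of $H^1\times L^2$ to $L^2$.
The Duhamel formula for the free wave equation preserves the support condition.
The contraction principle thus gives a solution, and within $[0,t_1]$ it can be continued by a time
step that depends only on a bound for $y(t)=\|(u,u_t)(t)\|_{H^1\times L^2}$.
This proves existence and the blow-up alternative.
The energy inequality gives $y(t)\le C\varepsilon+C\int_0^t(y+y^p)\,ds$ for $t\le t_1$.
By the Gronwall lemma, $y\le C\varepsilon$ as long as $y\le1$, which proves the last assertion.
Uniqueness, with no assumption on supports, follows from the same Lipschitz bound and the energy
inequality on the truncated cones $\{|x|\le r+t_1-t\}$, $r\ge1$.

To justify \eqref{identity}, let $u^{(n)}$ and $h^{(n)}$ be mollifications of $u$ and $h$ in $x$.
Then $u^{(n)}$ is $C^2$, has compact support in $x$, and solves the linear damped equation with source
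$f_n=h^{(n)}+cu^{(n)}_t$. So \eqref{identity} holds for $u^{(n)}$ with $f_n$ in place of $|u|^p$.
Locally uniformly in $t$, we have $(u^{(n)},u^{(n)}_t)\to(u,u_t)$ in $H^1\times L^2$ and
$f_n\to|u|^p$ in $L^2$, with supports in a fixed ball.
The identity therefore passes to the limit, and $E\in C^1$.
Likewise $\int e^{2\psi}F(u)\,dx$ is $C^1$ in $t$ and may be differentiated under the integral sign,
because $|u|^p$ and $u_t$ are continuous in $t$ with values in $L^2$.

\end{document}
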